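\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness of weak biharmonic wave maps]
{On the uniqueness of weak biharmonic wave maps into spheres in $\mathbb R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{uniqueness; weak solutions; biharmonic wave maps; energy-critical equations.}

\begin{abstract}
We study finite energy weak solutions to the biharmonic wave map equation
with values in a sphere, in the energy-critical dimension four. For
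initial data of any size in the energy space, we prove that there is
exactly one global weak solution with nonincreasing energy. Except at
finitely many times, this solution is continuous in the energy space and
conserves the energy. Uniqueness holds more generally among weak
solutions whose energy has only small upward jumps, and in particular
among those which are continuous in the energy space. The proof first
derives Strichartz bounds for weak solutions, and then estimates the
difference of two solutions one derivative below the energy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the uniqueness of finite energy weak
biharmonic wave maps. Biharmonic wave maps into the unit sphere
$S^m\subset\R^{m+1}$, $m\geq1$, are the critical points of the action
$\iint(|\p_tu|^2-|\Delta u|^2)\,dx\,dt$ among maps
$u:\R\times\R^n\to S^m$. They are related to the plate equation as wave
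maps are related to the wave equation.

Global weak solutions were constructed by Herr--Lamm--Schnaubelt
\cite{HLS}, in every dimension and for all data of finite energy; see
Ba\v{n}as--Herr \cite{BH} for their numerical approximation. The available
well-posedness results require more regular data.
Herr--Lamm--Schmid--Schnaubelt \cite{HLSS} proved local well-posedness
at the regularity $H^k\times H^{k-2}$, for integers
$k>\lfloor n/2\rfloor+2$, and Fan--Ozawa \cite{FO} gave a regularity
criterion for $n=4$. Schmid obtained global smooth solutions for $n\leq2$
in \cite{S1}, and global solutions for $n\geq3$ and small data in the
Besov space $\dot B^{n/2}_{2,1}\times\dot B^{n/2-2}_{2,1}$ in \cite{S2}.
For $n=4$, this space is strictly smaller than the energy space. To our
knowledge, it has remained open in this dimension whether the weak
solutions are unique, whether they conserve the energy, and whether the
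Cauchy problem is well-posed in the energy space, even for small energy.

We consider the equation in $\R^4$,
\begin{equation}\label{eq}
\p_t^2u+\Delta^2u=\big(|\Delta u|^2-|\p_tu|^2-\Delta|\nabla u|^2
-2\p_j(\Delta u\cdot\p_ju)\big)u,\qquad |u|=1,
\end{equation}
where repeated indices $j$ are summed from $1$ to $4$. We write
$\|\cdot\|_r$ for the $L^r(\R^4)$ norm, and set
$$
u[t]=(\p_tu(t),\Delta u(t)),\qquad E(t)=E_u(t)=\tfrac12\|u[t]\|_2^2.
$$
The scaling $u\mapsto u(\lambda^2t,\lambda x)$ preserves both
(\ref{eq}) and the energy $E$, so the problem is energy-critical. The
initial condition is
\begin{equation}\label{ic}
(u,\p_tu)|_{t=0}=(u^0,u^1),
\end{equation}
where
\begin{equation}\label{data}
|u^0|=1,\qquad u^0\cdot u^1=0,\qquad \Delta u^0,\ u^1\in L^2(\R^4).
\end{equation}

For vectors $f,g$, let $f\wedge g$ be the skew-symmetric matrix
$fg^T-gf^T$. We define weak solutions through the conservation law
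associated with rotations of the sphere, which is equivalent to the weak
form of (\ref{eq}) by \cite[Lemma 2.1]{HLS}.

\begin{definition}
Let $I$ be an interval. A map $u:I\times\R^4\to S^m$ is a weak solution
to (\ref{eq}) on $I$ if

(i) $\p_tu,\Delta u\in L^\infty(I;L^2)$, and

(ii) the matrix $J=\p_tu\wedge u$ satisfies, in the sense of
distributions,
\begin{equation}\label{cl}
\p_tJ+\Delta(\Delta u\wedge u)-2\p_j(\Delta u\wedge\p_ju)=0.
\end{equation}
\end{definition}

\begin{remark}\label{rem1}
Since $|\nabla u|^2=-u\cdot\Delta u$, we have
$\nabla u\in L^\infty(I;L^4)$, and then
$\|\nabla^2u\|_2=\|\Delta u\|_2$. For $t_0\in I$, the map
$t\mapsto u(t)-u(t_0)$ is Lipschitz in $L^2$, and (\ref{cl}) gives
$\p_tJ\in L^\infty(I;H^{-2})$. Hence $\Delta u$, $J$ and $\p_tu=Ju$ have
representatives which are weakly continuous in $L^2$. We always use
these. In particular, $E(t)$ is defined for every $t\in I$, and
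$(u(t),\p_tu(t))$ satisfies (\ref{data}) for every $t\in I$.
\end{remark}

The existence theorem \cite[Theorem 1.1]{HLS} states that, for all data
satisfying (\ref{data}), problem (\ref{eq})--(\ref{ic}) has a weak
solution on $\R$ with
\begin{equation}\label{ei}
E(t)\leq E(0)\quad\mbox{for all }t.
\end{equation}

Our main results are the following two theorems.

\begin{theorem}\label{thm1}
For every $\E>0$ there is $\ve_0=\ve_0(m,\E)>0$ with the following
property. Let $u$ and $v$ be weak solutions to (\ref{eq}) on $[0,T]$,
with the same initial data and with energies bounded by $\E$. Suppose
that the energy of each of them satisfies
\begin{equation}\label{jump}
\limsup_{t\downarrow s}E(t)<E(s)+\ve_0\quad\mbox{for all }s\in[0,T).
\end{equation}
Then $u=v$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $(u^0,u^1)$ satisfy (\ref{data}), with energy $E_0\leq\E$, and let
$\ve_0=\ve_0(m,\E)$. Then problem (\ref{eq})--(\ref{ic}) has exactly one
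weak solution $u$ on $[0,\infty)$ with nonincreasing energy. There are
times $0=T_0<T_1<\dots<T_{k+1}=\infty$, with $0\leq k\leq E_0/\ve_0$,
such that the following statements hold.

(i) On each interval $[T_l,T_{l+1})$, the energy is constant and
$$
u[\cdot]\in C([T_l,T_{l+1});L^2)\cap L^3_{loc}([T_l,T_{l+1});L^3).
$$
At each of the times $T_1,\dots,T_k$, the energy drops by at least
$\ve_0$.

(ii) Let $T<T_1$. Every weak solution on $[0,T]$ with the same data
which satisfies (\ref{ei}) coincides with $u$. More generally, let
$u^{(\nu)}$ be weak solutions on $[0,T]$ satisfying (\ref{ei}), with
$u^{(\nu)}(0)\to u^0$ in $L^2_{loc}$ and $u^{(\nu)}[0]\to u[0]$ in
$L^2$. Then $u^{(\nu)}[\cdot]\to u[\cdot]$ in $L^\infty(0,T;L^2)$.

(iii) If $E_0<\min\{1,\ve_0(m,1)\}$, then $T_1=\infty$ and
$$
\|u[\cdot]\|_{L^3((0,\infty)\times\R^4)}\leq C(m)E_0^{1/2}.
$$
\end{theorem}

These statements have the same form as the results for the harmonic map
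heat flow on surfaces due to Struwe \cite{St}, Freire \cite{F} and
Rupflin \cite{R}. Equation (\ref{eq}), however, is time reversible and
has no parabolic smoothing. For an energy-critical dispersive equation
without derivatives in the nonlinearity, uniqueness of weak solutions was
obtained recently by Chen--Holmer--Shen \cite{CHS}.

The right-hand side of (\ref{eq}) contains the term
$(\nabla u\cdot\nabla\Delta u)u$. An estimate for $u-v$ in the energy
norm would therefore have to control
$(\nabla(u-v)\cdot\nabla\Delta v)u$, which has one derivative too many on
$v$. For this reason we measure the difference one derivative below the
energy. This device was used by Li--Titi--Xin \cite{LTX} for weak
solutions to the two-dimensional Ericksen--Leslie system; weaker norms
for the difference also appear in the unconditional uniqueness results of
Planchon \cite{P} and Masmoudi--Planchon \cite{MP} for wave equations.

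Even at this lower level we need $u[\cdot]\in L^3_{t,x}$, which is not
part of the definition of a weak solution. Most of the work goes into
proving this bound. The energy controls the part of $u$ at frequency $N$
on time intervals of length $\Lambda N^{-2}$, with $\Lambda$ small. (For
such frequency dependent intervals, see \cite{BGT,IKT}.) We show that
$\Lambda$ can be doubled indefinitely, for all frequencies at once. In
each step, the frequencies $M\gg N$ are controlled only on shorter
intervals, and this causes a loss. The loss is compensated by the
structure of (\ref{cl}) and the constraint $|u|=1$, in the spirit of the
elliptic regularity theory of Chang--Wang--Yang \cite{CWY}. The third
order term is treated by Tao's microlocal gauge \cite{T}, in the
continuous form used by Sterbenz--Tataru \cite{ST}, together with the
local smoothing and maximal function estimates developed for
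Schr\"odinger maps \cite{BIKT}.

\begin{remark}
(i) Condition (\ref{jump}) holds if $u[\cdot]\in C([0,T];L^2)$. Thus
(\ref{eq}) is unconditionally locally well-posed in the energy space, for
data of any size. Condition (\ref{jump}) also holds for every weak
solution whose energy stays below $\ve_0$.

(ii) By Theorem \ref{thm2}, the solutions of \cite{HLS} are unique and
conserve the energy on $[0,T_1)$, and for all times if the energy is
small.

(iii) We do not decide whether $T_1$ can be finite. If it can, then some
condition like (\ref{jump}) is necessary. Indeed, the energy of
$u(T_1-t)$ then jumps upwards at $t=0$, so this solution differs from the
one with the same data and nonincreasing energy.
\end{remark}

We close the introduction by rewriting (\ref{cl}) as a Schr\"odinger
system. Set
$$
z=\p_tu+i\Delta u,\qquad Z=z\wedge u,\qquad \Omega_j=u\wedge\p_ju.
$$
We have $\Delta u\wedge u=-\p_j\Omega_j$ and
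$\p_t\Omega_j=-\p_jJ+2\p_tu\wedge\p_ju$. Together with (\ref{cl}), this
gives
$$
\p_tZ-i\Delta Z=2i\p_j(\p_ju\wedge z).
$$
If $f$ and $g$ are orthogonal to $u$, then
$[u\wedge f,g\wedge u]=f\wedge g$. Taking $f=\p_ju$ and
$g=z+i|\nabla u|^2u$, we find
$\p_ju\wedge z=[\Omega_j,Z]+i|\nabla u|^2\Omega_j$. Since
$|\Omega|^2=2|\nabla u|^2$ in the Frobenius norm, every weak solution
satisfies
\begin{equation}\label{Z}
\p_tZ-i\Delta Z-2i\p_j[\Omega_j,Z]=-\p_j(|\Omega|^2\Omega_j).
\end{equation}

\section{Proof of Theorem \ref{thm1}}

In this section, $u$ is a weak solution with $E\leq\E$ on a compact
interval $I$ with left endpoint $t_0$. The constants implicit in
$\lesssim$ depend only on $m$ and $\E$. Norms such as $L^3_{t,x}$ and
$L^\infty_tL^2_x$ are taken over $I\times\R^4$.

Let $\chi$ be smooth, radial and radially nonincreasing, with $\chi=1$
for $|\xi|\leq1$ and $\chi=0$ for $|\xi|\geq2$. For $s>0$, let
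$P_{\leq s}$ be the Fourier multiplier with symbol $\chi(\xi/s)$. The
letters $K,M,N$ denote numbers in $2^{\mathbb Z}$, and
$f_N=P_Nf=P_{\leq N}f-P_{\leq N/2}f$. Besides the Bernstein
inequalities, we use the Littlewood--Paley inequalities
\begin{equation}\label{LP}
\|f\|_{L^3}^2\lesssim\sum_N\|f_N\|_{L^3}^2,\qquad
\sum_N\|f_N\|_{L^{3/2}}^2\lesssim\|f\|_{L^{3/2}}^2,
\end{equation}
in $x$ or in $(t,x)$, and the commutator estimate
\begin{equation}\label{comm}
\|k*(fg)-f(k*g)\|_{3/2}\leq\||y|k\|_1\|\nabla f\|_3\|g\|_3.
\end{equation}

For a unit vector $e\in\R^4$, the norm of $L^{r,r'}_e$ is obtained by
taking the $L^{r'}$ norm over $I\times\{x\cdot e=\lambda\}$, and then the
$L^r$ norm in $\lambda\in\R$. Set
$$
\|f\|_{\M}=\sup_e\|f\|_{L^{2,\infty}_e},\qquad
\|f\|_{S_N(I)}=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^3_{t,x}}
+N^{-3/2}\|f\|_{\M}.
$$
These norms are monotone in $|f|$ and invariant under translations in
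$x$. We use the main linear estimate of Bejenaru--Ionescu--Kenig--Tataru
\cite{BIKT}, for the spaces of Section 3 there in dimension four. It
states that, if $\psi$ has spatial Fourier support in
$N/8\leq|\xi|\leq8N$ and $(\p_t-i\Delta)\psi=f_1+f_2+f_3$, then
\begin{equation}\label{lin}
\|\psi\|_{S_N(I)}\lesssim\|\psi(t_0)\|_2+\|f_1\|_{L^{3/2}_{t,x}}
+N^{-1/2}\sup_e\|f_2\|_{L^{1,2}_e}+\|f_3\|_{L^1_tL^2_x},
\end{equation}
uniformly in $N$ and $I$. (The term $f_3$ is covered by the homogeneous
estimate and Duhamel's formula.)

Let $\theta\leq2^{-8}$ be a small dyadic number, depending only on $m$
and $\E$. Its size is fixed by three absorption arguments, one for
(\ref{inv}) and two in the proof of Lemma \ref{lem1}. In these arguments,
$C_0$ denotes constants which do not depend on $\theta$. Define
\begin{gather*}
p_N=P_{\leq\theta N}u,\qquad q_N=u-p_N,\qquad
\omega_{N,j}=p_N\wedge\p_jp_N,\\
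\D_N=\Delta+2\omega_{N,j}\p_j,\qquad L_N=\p_t-i\D_N,\qquad
\psi_N=P_N(Jp_N)+i\D_Nu_N.
\end{gather*}
For these objects the subscript $N$ is only a label. The function
$\psi_N$ is a modification of $P_Nz$, with Fourier support in
$N/4\leq|\xi|\leq4N$. We also let $L_N$ act on matrix valued functions
$\psi$, with $\omega_{N,j}\p_j\psi$ understood as
$[\omega_{N,j},\p_j\psi]$.

Bernstein's inequality gives $\|\omega_N\|_\infty\leq C_0\theta N$. For
small $\theta$, it follows that
\begin{equation}\label{inv}
\|\Delta u_N\|_{\mathcal X}\leq2\|\psi_N\|_{\mathcal X},\qquad
\mathcal X=L^2_x,\ L^3_x,\ \M.
\end{equation}
Here $\|\Delta u_N\|_\M$ is finite by (\ref{lin}), because
$(\p_t-i\Delta)\Delta u_N\in L^\infty_tL^2_x$. Next, $\p_tu=Ju$ and
Bernstein's inequality give
\begin{equation}\label{ut}
\p_tu_N=P_N(Jp_N)+P_N(Jq_N),\qquad
\|P_N(Jq_N)\|_r\lesssim N^2\|q_N\|_r,\quad r=2,3.
\end{equation}
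Therefore, at each time and for $r=2,3$,
\begin{equation}\label{equiv}
\|\psi_N\|_2\lesssim\sum_{M>\theta N}\frac{N^2}{M^2}\|P_Mu[t]\|_2,\qquad
\|P_Nu[t]\|_r\lesssim\sum_{M>\theta N}\frac{N^2}{M^2}\|\psi_M\|_r.
\end{equation}

We introduce the quantities
$$
b_N(I)=\|\psi_N\|_{S_N(I)},\quad
\gamma_N(t)=\sum_{M>\theta^2N}\frac NM\|\psi_M(t)\|_3,\quad
\Gamma_N(t)=\Big(\sum_{M\leq N}\gamma_M(t)^2\Big)^{1/2}.
$$
The sums converge, since $\|\psi_M\|_3\lesssim M^{2/3}$. From
(\ref{equiv}) and the embedding $\dot W^{1,3}\subset L^{12}$, we obtain
\begin{equation}\label{high}
\|P_Nu[t]\|_3+N^2\|q_N\|_3+N\big(\|\nabla q_N\|_3+\|q_N\|_{12}
+\||\nabla|^{-1}\p_tq_N\|_3\big)\lesssim\gamma_N.
\end{equation}
Using also (\ref{LP}) and $\|f\|_6^2\leq\|f\|_4\|f\|_{12}$, we obtain
\begin{equation}\label{low}
\|\p_tp_N\|_3+\|\nabla^2p_N\|_3+\|\nabla p_N\|_{12}
+\|\nabla p_N\|_6^2+\|\nabla\omega_N\|_3\lesssim\Gamma_N.
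\end{equation}
Finally, (\ref{cl}) and Bernstein's inequality give
$\|P_{\leq4N}\p_tJ\|_2+\|\p_tp_N\|_\infty\lesssim N^2$. Hence
$\|\p_t\psi_N\|_2+\|\Delta\psi_N\|_2\lesssim N^2$, and (\ref{lin})
yields
\begin{equation}\label{crude}
b_N(I)\lesssim\|\psi_N(t_0)\|_2+N^2|I|.
\end{equation}

The proof of Theorem \ref{thm1} rests on four lemmas. The first two are
proved in the Appendix. In the first one, $H$ need not be small, which is
what allows data of large energy.

\begin{lemma}\label{lem1}
For every $H\geq1$ there are $\delta,C_H>0$, depending only on $H$, $m$
and $\E$, such that the following holds. Suppose that
\begin{equation}\label{hyp1}
\sum_{M\leq N}b_M(I)^2\leq H^2,\qquad\|\Gamma_N\|_{L^3(I)}\leq\delta.
\end{equation}
Let $\psi$ be a complex vector or matrix valued function, with
$\psi,\p_t\psi\in L^\infty_tL^2_x$ and Fourier support in
$N/4\leq|\xi|\leq4N$. Then
$$
\|\psi\|_{S_N(I)}\leq C_H\big(\|\psi(t_0)\|_2
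+\|L_N\psi\|_{L^{3/2}_{t,x}}\big).
$$
\end{lemma}

\begin{lemma}\label{lem2}
For every $N$ and almost every $t\in I$, we have
$\|L_N\psi_N\|_{3/2}\lesssim\Gamma_N\gamma_N$.
\end{lemma}

\begin{lemma}\label{lem3}
There are $\ve_1\in(0,1)$ and $H\geq1$, depending only on $m$ and $\E$,
such that the following holds. Suppose that, for some $K$ and some
$\ve\in(0,\ve_1]$,
\begin{equation}\label{hyp}
\sup_{t\in I}\sum_{N>\theta K}\|P_Nu[t]\|_2^2\leq\ve^2,\qquad
K^2|I|\leq\ve^3.
\end{equation}
Then (\ref{hyp1}) holds for every $N$, we have $u[\cdot]\in C(I;L^2)$,
and
\begin{equation}\label{str}
\Big(\sum_N\|\gamma_N\|_{L^3(I)}^2\Big)^{1/2}
+\|u[\cdot]\|_{L^3_{t,x}}+\|\nabla u\|_{L^3_tL^{12}_x}\lesssim\ve.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{equiv}) and (\ref{hyp}), for every $t\in I$,
\begin{equation}\label{init}
\sum_N\|\psi_N(t)\|_2^2\lesssim1,\qquad
\sum_{N>K}\|\psi_N(t)\|_2^2\lesssim\ve^2.
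\end{equation}
Thus (\ref{crude}) and $\|\psi_N\|_3\lesssim N^{2/3}$ control the low
frequencies: there is $H=H(m,\E)$ such that
\begin{equation}\label{lowfr}
\sum_{N\leq K}b_N(I)^2\leq H^2-1,\qquad
\sum_{N\leq K}\|\psi_N\|_{L^3_{t,x}}^2\lesssim(K^2|I|)^{2/3}\leq\ve^2.
\end{equation}

For $\Lambda>0$, set
$$
\B(\Lambda)=\sup_{I'}\Big(\sum_{N>K,\ N^2|I'|\leq\Lambda}
b_N(I')^2\Big)^{1/2},
$$
where $I'$ ranges over the compact subintervals of $I$ of positive
length. By (\ref{crude}) and (\ref{init}), we have
$\B(\ve)\lesssim\ve$. Splitting $I'$ into two halves shows that
$\B(2\Lambda)\leq2\B(\Lambda)$. We claim that, for small $\ve_1$, there
is $C$ independent of $\Lambda$ and $\ve$ such that
\begin{equation}\label{boot}
\B(\Lambda)\leq\sqrt\ve\quad\Longrightarrow\quad\B(\Lambda)\leq C\ve.
\end{equation}

Assume that $\B(\Lambda)\leq\sqrt\ve$, and fix $I'$. Let $N_*$ be the
largest dyadic number with $N_*^2|I'|\leq\Lambda$. We may suppose that
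$N_*>K$. Set $x_M=\|\psi_M\|_{L^3(I'\times\R^4)}$. By (\ref{lowfr}) and
the definition of $\B$, we have $\sum_{M\leq N_*}x_M^2\lesssim\ve$. For
$M>N_*$, we split $I'$ into $(M/N_*)^2$ equal intervals. Each has length
at most $\Lambda M^{-2}$, and so
$$
x_M\leq(M/N_*)^{2/3}\sqrt\ve.
$$
Since $2/3<1$, it follows for $N\leq N_*$ that
$$
\|\gamma_N\|_{L^3(I')}\lesssim
\sum_{\theta^2N<M\leq N_*}\frac NMx_M+\frac N{N_*}\sqrt\ve.
$$
By the Minkowski and Young inequalities,
$$
\|\Gamma_{N_*}\|_{L^3(I')}\leq
\Big(\sum_{N\leq N_*}\|\gamma_N\|_{L^3(I')}^2\Big)^{1/2}
\lesssim\sqrt\ve.
$$
Hence (\ref{hyp1}) holds on $I'$ for all $N\leq N_*$, if $\ve_1$ is
small. Lemmas \ref{lem1} and \ref{lem2} then give
$$
b_N(I')\lesssim\|\psi_N(\min I')\|_2+\sqrt\ve\,\|\gamma_N\|_{L^3(I')},
\qquad K<N\leq N_*.
$$
Summing the squares and using (\ref{init}), we obtain (\ref{boot}).

For small $\ve_1$, we have $\B(\ve)\leq\sqrt\ve$ and
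$2C\ve\leq\sqrt\ve$. By induction, $\B(2^l\ve)\leq C\ve$ for all
$l\geq0$. Letting $l\to\infty$, we get
$\sum_{N>K}b_N(I)^2\lesssim\ve^2$. Together with (\ref{lowfr}) and
Young's inequality, this bounds the first term in (\ref{str}) and gives
(\ref{hyp1}). The other two terms in (\ref{str}) are then bounded by
(\ref{high}), (\ref{LP}) and the Sobolev inequality.

It remains to prove the continuity. By (\ref{equiv}),
$$
\sum_N\sup_{t\in I}\|P_Nu[t]\|_2^2\lesssim\sum_Nb_N(I)^2<\infty,
$$
so it suffices to treat a single $N$. The functions $\Delta u_N$ and
$P_N(Jp_N)$ are Lipschitz in time with values in $L^2$. The function
$P_N(Jq_N)$ is continuous in $L^2$, because $q_N$ is strongly continuous,
$J$ is weakly continuous, and $f\mapsto P_N(fq)$ is a Hilbert--Schmidt
operator for fixed $q\in L^2$. In view of (\ref{ut}), this completes the
proof.
\end{proof}

\begin{lemma}\label{lem4}
There is $\ve_2=\ve_2(m,\E)\in(0,\ve_1]$ such that the following holds.
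Let $u$ and $v$ be weak solutions on $I$, with energies bounded by $\E$,
which satisfy (\ref{hyp}) with $\ve=\ve_2$ and the same $K$. If they have
the same data at $t_0$, then $u=v$ on $I$.
\end{lemma}

\begin{proof}
Write $\ve=\ve_2$. Let $J',Z',\Omega'$ be the quantities associated with
$v$, and set
$$
w=u-v,\qquad W=Z-Z',\qquad a_j=\Omega_j-\Omega_j'.
$$
The objects $\omega_N$, $L_N$ and $\gamma_N$ are those associated with
$u$. Define
$$
X^2=\sum_NN^{-2}\|W_N\|_{S_N(I)}^2,\quad
Y^2=\sum_NN^{-2}\|W_N\|_{L^3_{t,x}}^2,\quad
D=\|\nabla w\|_{L^\infty_tL^2_x}.
$$
Since $w(t_0)=0$, we have $w\in L^\infty_tH^2_x$, so $D$ is finite. The
terms $[\Omega_j,Z]$ and $|\Omega|^2\Omega_j$ in (\ref{Z}) are bounded in
$L^\infty_tL^{4/3}_x$. Hence $\|\p_tW_N\|_2\lesssim N^2$. As $W(t_0)=0$,
this gives $\|W_N\|_3\lesssim N^{2/3}\min\{1,N^2|I|\}$, so $Y$ is finite
as well.

\emph{Step 1. The estimate for $W$.} By (\ref{Z}),
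$$
\p_tW-i\Delta W-2i\p_j[\Omega_j,W]=\p_jG_j,
$$
where $G_j=2i[a_j,Z']-|\Omega|^2\Omega_j+|\Omega'|^2\Omega_j'$. Since
$|\Omega|^2\leq2|\Delta u|$ and $|\Omega'|^2\leq2|\Delta v|$, we have
$|G|\lesssim(|u[t]|+|v[t]|)|a|$. Thus (\ref{str}) gives
\begin{equation}\label{G}
\|G\|_{L^{3/2}_{t,x}}\lesssim\ve\|a\|_{L^3_{t,x}}.
\end{equation}

Next, $\Omega_j-\omega_{M,j}=q_M\wedge\p_ju+p_M\wedge\p_jq_M$. By
(\ref{high}),
\begin{equation}\label{Om}
\|\Omega-\omega_M\|_3\lesssim\|q_M\|_{12}\|\nabla u\|_4+\|\nabla q_M\|_3
\lesssim M^{-1}\gamma_M.
\end{equation}
Set $R_j=\sum_M[\Omega_j-\omega_{M,j},W_M]$. By (\ref{Om}), (\ref{str})
and the Cauchy--Schwarz inequality,
\begin{equation}\label{Rj}
\|R\|_{L^{3/2}_{t,x}}\lesssim
\sum_M\|\gamma_M\|_{L^3(I)}M^{-1}\|W_M\|_{L^3_{t,x}}\lesssim\ve Y.
\end{equation}
Both $P_N[\omega_{M,j},W_M]$ and $P_N[\omega_{N,j},W_M]$ vanish unless
$N/4\leq M\leq4N$. Therefore
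$$
P_N[\Omega_j,W]=P_NR_j+\sum_{N/4\leq M\leq4N}
P_N\big([\omega_{N,j},W_M]+[\omega_{M,j}-\omega_{N,j},W_M]\big).
$$
We apply $\p_j$. For the first term in the sum, we commute $\p_jP_N$ with
$\omega_{N,j}$, using (\ref{comm}) and (\ref{low}). For the second, we use
(\ref{Om}). The result is
$$
L_NW_N=\p_jP_N(G_j+2iR_j)+r_N,\qquad
\|r_N\|_{L^{3/2}_{t,x}}\lesssim
\ve\sum_{N/4\leq M\leq4N}\|W_M\|_{L^3_{t,x}}.
$$
Lemma \ref{lem1} applies to $W_N$, by Lemma \ref{lem3}. We divide the
resulting bound by $N$, sum the squares, and use (\ref{LP}), (\ref{G})
and (\ref{Rj}). This gives
\begin{equation}\label{X}
X\lesssim\ve\big(Y+\|a\|_{L^3_{t,x}}\big).
\end{equation}

\emph{Step 2. The estimates for $a$ and $w$.} Direct computation shows
that
$$
a_j=\p_j(v\wedge w)+w\wedge\p_j(u+v),\qquad
\p_ja_j=-\operatorname{Im}W.
$$
These identities form a Poisson equation for $v\wedge w$. By the
boundedness of the Riesz transforms,
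\begin{equation}\label{a}
\|a\|_r\lesssim\||\nabla|^{-1}W\|_r
+\big\||w|(|\nabla u|+|\nabla v|)\big\|_r,\qquad r=2,3.
\end{equation}
For $r=3$, we use (\ref{LP}), (\ref{str}) and
$\|w\|_4\lesssim\|\nabla w\|_2$ to get
$\|a\|_{L^3_{t,x}}\lesssim Y+\ve D$. By (\ref{X}),
\begin{equation}\label{X2}
X\lesssim\ve(Y+D)<\infty.
\end{equation}

For $r=2$, we split $u$ at frequency $K$. By (\ref{hyp}),
$$
\big\||w||\nabla u|\big\|_2\leq\|w\|_4\|\nabla(u-P_{\leq K}u)\|_4
+\|w\|_2\|\nabla P_{\leq K}u\|_\infty
\lesssim\ve\|\nabla w\|_2+K\|w\|_2,
$$
and the same holds for $v$. Moreover, $\p_ju=-\Omega_ju$ implies that
$\p_jw=-\Omega_jw-a_jv$. Together with (\ref{a}), this yields
$$
D\lesssim X+\ve D+K\|w\|_{L^\infty_tL^2_x}.
$$
Finally, $\p_tw=Jw+(\operatorname{Re}W)v$, and $J$ is skew-symmetric.
Hence
$$
\frac12\frac d{dt}\|w\|_2^2=\int w\cdot(\operatorname{Re}W)v\,dx
\leq\||\nabla|^{-1}W\|_2\|\nabla(wv^T)\|_2\lesssim XD.
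$$
It follows that $K^2\|w\|^2_{L^\infty_tL^2_x}\lesssim\ve^3XD$, and so
$D\lesssim X$ for small $\ve$. Since $Y\leq X$, (\ref{X2}) becomes
$X\lesssim\ve X$. If $\ve_2$ is small, then $X=0$, and therefore $w=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Set $\ve_0=\ve_2^2/8$. We first make the following observation.

\smallskip
\noindent$(*)$ \emph{Let $u$ be a weak solution on $I$ with $E\leq\E$,
and let $s\in I$ satisfy}
$$
\limsup_{I\ni t\to s}E(t)<E(s)+\ve_0.
$$
\emph{Then (\ref{hyp}) holds with $\ve=\ve_2$ on a neighborhood of $s$ in
$I$, for a number $K$ determined by $u[s]$.}
\smallskip

Indeed, by weak continuity,
$\|u[t]-u[s]\|_2^2=2E(t)-2E(s)+o(1)$ as $t\to s$. Hence
$\|u[t]-u[s]\|_2\leq\ve_2/2$ for $t$ near $s$. We choose $K$ with
$\sum_{N>\theta K}\|P_Nu[s]\|_2^2\leq\ve_2^2/4$, and then shrink the
neighborhood. Since $\sum_N\|P_Nf\|_2^2\leq\|f\|_2^2$, this proves
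$(*)$.

Now let $s$ be the largest time in $[0,T]$ such that $u=v$ on $[0,s]$. By
Remark \ref{rem1}, the two solutions have the same data at $s$. If $s<T$,
then (\ref{jump}) allows us to apply $(*)$ to both of them on $[s,T]$.
By Lemma \ref{lem4}, they agree beyond $s$, which is a contradiction.
Hence $s=T$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We first show that a weak solution $u$ with $u[\cdot]\in C(I;L^2)$ has
constant energy on the compact interval $I$. Let $s\in I$ with
$s<\max I$, and let $v$ be a solution given by \cite{HLS} with the same
data as $u$ at time $s$. Then $E_v(t)\leq E_u(s)$. By $(*)$ and Lemma
\ref{lem4}, we have $u=v$ on some interval $[s,s+\tau]$, and so
$E_u(t)\leq E_u(s)$ there. A continuous function with this property at
every $s$ is nonincreasing. The same argument applies to $u(-t)$, so
$E_u$ is constant.

Now let $u$ be a solution to (\ref{eq})--(\ref{ic}) satisfying
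(\ref{ei}). Let $T_1$ be the supremum of the times $T$ such that
$u[\cdot]\in C([0,T];L^2)$. By $(*)$ and Lemma \ref{lem3}, we have
$T_1>0$. On $[0,T_1)$ the energy equals $E_0$, so $(*)$ and Lemma
\ref{lem3} apply at every point of this interval. This gives
$u[\cdot]\in L^3_{loc}([0,T_1);L^3)$.

Suppose that $T_1<\infty$. If $E(T_1)>E_0-\ve_0$, then (\ref{ei}) allows
us to apply $(*)$ on a two-sided neighborhood of $T_1$. By Lemma
\ref{lem3}, $u[\cdot]$ is continuous there, contrary to the definition of
$T_1$. Hence $E(T_1)\leq E_0-\ve_0$. We replace $u$ on $[T_1,\infty)$ by
a solution given by \cite{HLS} with data $(u(T_1),\p_tu(T_1))$. The
result is still a weak solution, because $u$ and $J$ are weakly
continuous across $T_1$. We repeat this construction. It stops after at
most $E_0/\ve_0$ steps, and gives a solution with nonincreasing energy
which satisfies (i). This solution is unique by Theorem \ref{thm1}.

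To prove (ii), let $v$ have the same data and satisfy (\ref{ei}). Let $s$
be the largest time in $[0,T]$ such that $u=v$ on $[0,s]$. Then
$E_v(t)\leq E_0=E_v(s)$ for all $t$. As in the proof of Theorem
\ref{thm1}, $(*)$ and Lemma \ref{lem4} force $s=T$.

Next consider the sequence $u^{(\nu)}$. By the energy bound, (\ref{cl})
and the Arzel\`a--Ascoli theorem, every subsequence has a further
subsequence along which $u^{(\nu)}$ converges in $C([0,T];H^1_{loc})$,
and $J^{(\nu)}(t)$ converges weakly in $L^2$, uniformly in $t$. These
convergences suffice to pass to the limit in (\ref{cl}). The limit is a
weak solution with data $(u^0,u^1)$ which satisfies (\ref{ei}), so it
equals $u$. Consequently, whenever $t_\nu\to t$ in $[0,T]$, we have
$u^{(\nu)}[t_\nu]\rightharpoonup u[t]$ in $L^2$. Since
$$
\limsup_{\nu\to\infty}E_{u^{(\nu)}}(t_\nu)\leq E_0=E_u(t),
$$
this convergence is strong. As $u[\cdot]$ is continuous on $[0,T]$, (ii)
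follows.

For (iii), we take $\E=1$, and we may assume that $E_0>0$. On every
compact interval, (\ref{hyp}) holds with $\ve=(2E_0)^{1/2}\leq\ve_2$ and
$K$ sufficiently small. Lemma \ref{lem3} gives the continuity of
$u[\cdot]$, and a bound in $L^3_{t,x}$ which does not depend on the
interval. This completes the proof. \qed

\section{Appendix: proofs of Lemmas \ref{lem1} and \ref{lem2}}

Here $N$ is fixed, and we drop it from $p_N$, $q_N$, $\omega_{N,j}$,
$\D_N$, $L_N$, $\gamma_N$ and $\Gamma_N$.

\begin{proof}[\textbf{Proof of Lemma \ref{lem1}}]
For matrix valued $\psi$, a skew-symmetric matrix acts by the commutator,
and an orthogonal matrix acts by conjugation. With this convention, the
proof is the same in both cases. Note that $\|\psi\|_{S_N(I)}<\infty$ by
(\ref{lin}). Set
$$
\mathcal R^2=\|\psi(t_0)\|_2^2
+\|L\psi\|_{L^{3/2}_{t,x}}\|\psi\|_{L^3_{t,x}}
+\delta\|\psi\|_{L^3_{t,x}}^2.
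$$

\emph{Step 1. Local smoothing.} We claim that, for every function $\mu$,
\begin{equation}\label{ls}
\|\mu\nabla\psi\|_{L^2_{t,x}}+N\|\mu\psi\|_{L^2_{t,x}}
\lesssim N^{1/2}\|\mu\|_\M\mathcal R.
\end{equation}
Let $\eta>0$ be a small absolute constant. Using a smooth partition of
unity in frequency, we write $\psi$ as a sum of boundedly many pieces
$\varphi$. Each piece has Fourier support in a ball of radius $\eta N$,
whose center $\xi_0$ satisfies $|\xi_0|\geq N/8$. By (\ref{comm}),
(\ref{low}) and (\ref{hyp1}),
$$
\|L\varphi\|_{L^{3/2}_{t,x}}\lesssim
\|L\psi\|_{L^{3/2}_{t,x}}+\delta\|\psi\|_{L^3_{t,x}}.
$$
Since $\omega_j$ is real and skew-symmetric,
$$
\p_t|\varphi|^2+2\p_j\operatorname{Im}
\big(\bar\varphi\cdot(\p_j+\omega_j)\varphi\big)
=2\operatorname{Re}(\bar\varphi\cdot L\varphi)
+2\operatorname{Im}\big(\bar\varphi\cdot(\p_j\omega_j)\varphi\big).
$$
The right-hand side has $L^1_{t,x}$ norm $\lesssim\mathcal R^2$.
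Integration over $\R^4$ gives
$\|\varphi\|_{L^\infty_tL^2_x}\lesssim\mathcal R$. Let $e=\xi_0/|\xi_0|$.
Integration over $I\times\{x\cdot e>\lambda\}$ then gives
\begin{equation}\label{flux}
\sup_\lambda\int_I\int_{x\cdot e=\lambda}\operatorname{Im}
\big(\bar\varphi\cdot e_j(\p_j+\omega_j)\varphi\big)\lesssim\mathcal R^2.
\end{equation}
The function $e_j\p_j\varphi-i|\xi_0|\varphi$ is the convolution of
$\varphi$ with a kernel of $L^1$ norm at most $C\eta N$, with $C$
absolute. Also, $\|\varphi\|_{L^{\infty,2}_e}$ is finite by Bernstein's
inequality. Hence the left-hand side of (\ref{flux}) is at least
$$
(1/8-C\eta-C_0\theta)N\|\varphi\|_{L^{\infty,2}_e}^2.
$$
For small $\eta$ and $\theta$, we conclude that
$$
\|\nabla\varphi\|_{L^{\infty,2}_e}+N\|\varphi\|_{L^{\infty,2}_e}
\lesssim N^{1/2}\mathcal R.
$$
H\"older's inequality now gives (\ref{ls}).

\emph{Step 2. The gauge.} Write $\p_0=\p_t$. For $0<s\leq\theta N$ and
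$\alpha=0,\dots,4$, set
$$
p^s=P_{\leq s}u,\qquad\omega^s_\alpha=p^s\wedge\p_\alpha p^s,\qquad
\sigma^s=p^s\wedge\p_sp^s.
$$
The bounds (\ref{low}) also hold for $p^s$ and $\omega^s_j$. Fix
$s_0\in(0,\theta N)$ with $s_0N|I|\leq\delta$. For each $(t,x)$, let $U^s$
solve
$$
\p_sU^s+\sigma^sU^s=0,\qquad U^{s_0}=\mathrm{Id}.
$$
Then $U^s$ is orthogonal, smooth in $x$ and Lipschitz in $t$. Define
$A_\alpha^s=(U^s)^T(\p_\alpha+\omega^s_\alpha)U^s$. Differentiating in
$s$, we find
\begin{equation}\label{A}
\p_sA^s_\alpha=(U^s)^TF^s_\alpha U^s,\qquad
A^{s_0}_\alpha=\omega^{s_0}_\alpha,
\end{equation}
where
$$
F^s_\alpha=\p_s\omega^s_\alpha-\p_\alpha\sigma^s+[\sigma^s,\omega^s_\alpha]
=2\p_sp^s\wedge\p_\alpha p^s+[\sigma^s,\omega^s_\alpha].
$$
In particular, $|F^s_\alpha|\lesssim|\p_sp^s||\p_\alpha p^s|$, and
$$
|\nabla F^s_j|\lesssim|\nabla\p_sp^s||\nabla p^s|
+|\p_sp^s|\big(|\nabla^2p^s|+|\nabla p^s|^2\big).
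$$

For a nonnegative sequence $(x_M)$, put
$x^*(s)=\sum_{M\leq4s}(M/s)^{1/2}x_M$. By Young's inequality,
$$
\int_0^{\theta N}x^*(s)^2\,\frac{ds}s\lesssim\sum_{M\leq N}x_M^2.
$$
We use this for the sequences $c_M=\|\Delta u_M\|_2$, $\gamma_M$ and
$b_M=b_M(I)$. The function $\p_sp^s$ has Fourier support in
$s\leq|\xi|\leq2s$. By Bernstein's inequality, (\ref{inv}) and
(\ref{high}),
\begin{align*}
s^2\|\p_sp^s\|_4+s^{-1}\|\nabla p^s\|_\infty&\lesssim c^*(s),\\
s^2\big(\|\p_sp^s\|_{12}+\|\nabla\p_sp^s\|_3\big)
+s^{-1}\big(\|\p_tp^s\|_{12}+\|\nabla^2p^s\|_{12}\big)
&\lesssim\gamma^*(s),\\
s^{3/2}\|\p_sp^s\|_\M+s^{-1/2}\|\nabla p^s\|_\M&\lesssim b^*(s).
\end{align*}
The first two lines, (\ref{low}) and the Cauchy--Schwarz inequality give
$$
\int_{s_0}^{\theta N}\|F^s_j\|_4\,ds\lesssim1,\qquad
\int_{s_0}^{\theta N}\big(\|F^s_j\|_{12}+\|F^s_0\|_3
+\|\nabla F^s_j\|_3\big)ds\lesssim\Gamma.
$$
By (\ref{A}), we get $\|A^s_j\|_4\lesssim1$ and
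$\|A^s_j\|_{12}+\|A^s_0\|_3\lesssim\Gamma$. Since
$\p_jU^s=U^sA^s_j-\omega^s_jU^s$, we also get
$\|\nabla U^s\|_{12}\lesssim\Gamma$. Differentiating (\ref{A}) in $x$
then gives $\|\nabla A^s_j\|_3\lesssim\Gamma$.

From now on, $U$, $A_\alpha$ and $\omega_\alpha$ denote the values at
$s=\theta N$. We have shown that
\begin{equation}\label{V}
V:=|\omega_0|+|A_0|+\sum_{j=1}^4\big(|\nabla\omega_j|+|\omega_j|^2
+|\nabla A_j|+|A_j|^2\big)
\quad\mbox{satisfies}\quad\|V\|_3\lesssim\Gamma.
\end{equation}
The bounds $|\p_sp^s|\leq C_0/s$ and $|\nabla p^s|\leq C_0s$ give
\begin{equation}\label{U}
\|\nabla U\|_\infty\leq C_0\theta N.
\end{equation}
Finally, set
$$
\mu^2=\int_{s_0}^{\theta N}\big(s^3|\p_sp^s|^2
+s^{-1}|\nabla p^s|^2\big)\frac{ds}s.
$$
By (\ref{A}), the bound involving $b^*$, and (\ref{hyp1}),
\begin{equation}\label{mu}
|A_j-\omega^{s_0}_j|\lesssim\mu^2,\qquad
|\omega^{s_0}_j|\lesssim s_0,\qquad\|\mu\|_\M\lesssim H.
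\end{equation}

\emph{Step 3. Conclusion.} Let $\Psi=U^{-1}\psi$. Then
$(\p_\alpha+\omega_\alpha)\psi=U(\p_\alpha+A_\alpha)\Psi$, and hence
$$
(\p_t-i\Delta)\Psi=U^{-1}L\psi+g+2i(A_j-\omega^{s_0}_j)\p_j\Psi
+2i\omega^{s_0}_j\p_j\Psi,\qquad|g|\lesssim V|\psi|.
$$
By (\ref{U}), we have $|\nabla\Psi|\lesssim|\nabla\psi|+N|\psi|$. By
(\ref{V}) and the choice of $s_0$,
$$
\|g\|_{L^{3/2}_{t,x}}+\|\omega^{s_0}_j\p_j\Psi\|_{L^1_tL^2_x}
\lesssim\delta\|\psi\|_{S_N(I)}.
$$
By (\ref{mu}) and (\ref{ls}), for every $e$,
$$
\|(A_j-\omega^{s_0}_j)\p_j\Psi\|_{L^{1,2}_e}
\lesssim\|\mu\|_\M\|\mu\nabla\Psi\|_{L^2_{t,x}}
\lesssim N^{1/2}H^2\mathcal R.
$$

Let $\tilde P=P_{\leq4N}-P_{\leq N/8}$, with kernel $k$. Since
$\tilde P\psi=\psi$, we have the pointwise bound
$$
|\Psi-\tilde P\Psi|=|U^{-1}\tilde P\psi-\tilde P(U^{-1}\psi)|
\leq C_0\|\nabla U\|_\infty\,(|y||k|)*|\psi|.
$$
By (\ref{U}), for small $\theta$ this implies that
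$\|\psi\|_{S_N(I)}=\|\Psi\|_{S_N(I)}\leq2\|\tilde P\Psi\|_{S_N(I)}$.
Applying (\ref{lin}) to $\tilde P\Psi$, we arrive at
$$
\|\psi\|_{S_N(I)}\lesssim\|\psi(t_0)\|_2+\|L\psi\|_{L^{3/2}_{t,x}}
+\delta\|\psi\|_{S_N(I)}+H^2\mathcal R.
$$
The lemma follows from Young's inequality, once $H^2\delta^{1/2}$ is
sufficiently small.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem2}}]
We work at a fixed time, and write $f\equiv g$ if
$|f-g|\lesssim\Gamma\gamma$. We use (\ref{high}), (\ref{low}), the
inequality $\gamma\leq\Gamma$, and the energy bounds
$$
\|u[t]\|_2+\|\Delta q\|_2+\|\nabla u\|_4+\|\nabla p\|_4
+\|p\|_\infty+\|q\|_\infty\lesssim1.
$$
Let $\varphi$ be an $\R^{m+1}$-valued Schwartz function with
$\|\varphi\|_3\leq1$, and set $\phi=P_N\varphi$. Then
$$
\|\nabla^l\phi\|_3\lesssim N^l,\qquad\|\nabla^l\phi\|_{12}\lesssim N^{l+1}.
$$
Since $\theta\leq2^{-8}$, the integral of a product of $\phi$ with at
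most four factors $p$ vanishes, and the same is true if any of the factors
are differentiated. Set $\rho=|p|^2-1$. The constraint $|u|=1$ gives
\begin{equation}\label{con}
p\cdot q=-\tfrac12\rho-\tfrac12|q|^2.
\end{equation}
In particular, $|\rho|\lesssim|q|$, and so
$\|\nabla^l\rho\|_3\lesssim N^{l-2}\gamma$. We also use the identity
$y\cdot(f\wedge g)y'=f\cdot(y\wedge y')g$.

By (\ref{ut}),
\begin{align*}
\operatorname{Im}L\psi_N&=\D P_N(Jq)+2(\p_t\omega_j)\p_ju_N,\\
\operatorname{Re}L\psi_N&=P_N(J\p_tp)+P_N((\p_tJ)p)+\D^2u_N.
\end{align*}

\emph{Step 1. The imaginary part.} We have
$\|\p_t\omega_j\|_3\lesssim N\Gamma$ and
$\|\nabla u_N\|_3\lesssim N^{-1}\gamma$, which bounds the second term.
For the first, let $h=(\phi\wedge q)u$. Then
$\|h\|_{3/2}\lesssim N^{-2}\gamma$, and
$$
\|\nabla h\|_{3/2}\lesssim N\|q\|_3+\|\nabla q\|_3
+\|q\|_{12}\|\nabla u\|_4\lesssim N^{-1}\gamma.
$$
Since $\int\phi\cdot Jq=\int\p_tu\cdot h$, it follows that
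$$
\Big|\int\phi\cdot Jq\Big|\lesssim\|\p_tp\|_3\|h\|_{3/2}
+\||\nabla|^{-1}\p_tq\|_3\|\nabla h\|_{3/2}\lesssim N^{-2}\Gamma\gamma.
$$
By duality and $\|\omega_j\|_\infty\lesssim N$, we get
$\|\D P_N(Jq)\|_{3/2}\lesssim\Gamma\gamma$.

\emph{Step 2. Reduction of the real part.} Let $B'=\phi\wedge\p_tp$. Then
$\|B'\|_{3/2}\lesssim\Gamma$, and $\|B'\|_6\lesssim N^2\Gamma$ by
Bernstein's inequality. Since $\int\p_tp\cdot B'p=0$, we have
$$
\int\phi\cdot J\p_tp=\int\p_tq\cdot B'p+\int\p_tu\cdot B'q.
$$
The first integral is
$\lesssim\||\nabla|^{-1}\p_tq\|_3N\|B'\|_{3/2}$, and the second is
$\lesssim\|q\|_3\|B'\|_6$. Hence $\int\phi\cdot J\p_tp\equiv0$.

Next let $B=\phi\wedge p$, so that $\|\nabla^lB\|_3\lesssim N^l$. By
(\ref{cl}),
$$
\int\phi\cdot(\p_tJ)p=-\Q(u,u),\qquad
\Q(f,g)=\int\Delta f\cdot\big((\Delta B)g+2\p_jB\,\p_jg\big).
$$
We have $\Q(p,p)=0$, and
$$
|\Q(p,q)|\lesssim\|\Delta p\|_3\big(N^2\|q\|_3+N\|\nabla q\|_3\big)
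\lesssim\Gamma\gamma.
$$
It therefore remains to show that
\begin{equation}\label{goal}
\Q(q,q)\equiv0,\qquad\Q(q,p)\equiv\int\varphi\cdot\D^2u_N.
\end{equation}

\emph{Step 3. The term $\Q(q,q)$.} We write $\Q(q,q)=I_1+2I_2+2I_3$, with
\begin{align*}
I_1&=\int\Delta q\cdot(\Delta B)q,\qquad
I_2=\int\Delta q\cdot(\phi\wedge\p_jp)\p_jq,\\
I_3&=\int(\Delta q\cdot\p_j\phi)(p\cdot\p_jq)
-\int(p\cdot\Delta q)(\p_j\phi\cdot\p_jq).
\end{align*}
Since $B$ is skew-symmetric,
$I_1=-\int\p_jq\cdot(\p_j\Delta B)q\equiv0$. Also
$$
|I_2|\lesssim\|\Delta q\|_2\|\phi\|_{12}\|\nabla p\|_{12}\|\nabla q\|_3
\lesssim\Gamma\gamma.
$$
For $I_3$, we differentiate (\ref{con}) to get
\begin{align*}
p\cdot\p_jq&=-\tfrac12\p_j\rho-q\cdot(\p_jq+\p_jp),\\
p\cdot\Delta q&=-\tfrac12\Delta\rho-q\cdot\Delta u
-\p_jq\cdot(\p_ju+\p_jp).
\end{align*}
We insert these formulas into $I_3$. In the term containing $\p_j\rho$,
we move the Laplacian off $q$. The two terms containing $\rho$ are then
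$$
\lesssim\big(N^4\|q\|_3+N^3\|\nabla q\|_3\big)\|\rho\|_3\lesssim\gamma^2.
$$
By H\"older's inequality, the remaining terms are bounded by a constant
times
\begin{multline*}
\|\nabla\phi\|_{12}\Big[\big(\|\Delta q\|_2+\|\Delta u\|_2\big)
\big(\|q\|_{12}\|\nabla q\|_3+\|q\|_3\|\nabla p\|_{12}\big)\\
+\big(\|\nabla u\|_4+\|\nabla p\|_4\big)\|\nabla q\|_3^2\Big]
\lesssim\Gamma\gamma.
\end{multline*}
This proves the first relation in (\ref{goal}).

\emph{Step 4. The term $\Q(q,p)$.} Let $\kappa=p\cdot\phi$, so that
$Bp=\phi+\rho\phi-\kappa p$. Integration by parts gives
$$
\Q(q,p)=\int q\cdot\Delta^2(Bp)-\int q\cdot\Delta(B\Delta p)
\equiv\int q\cdot\Delta^2\phi-\int q\cdot\Delta^2(\kappa p).
$$
Here we discarded terms of size $N^2\|q\|_3\|\Delta p\|_3$ and
$N^4\|q\|_3\|\rho\|_3$. In $\Delta^2(\kappa p)$, the terms with two or
more derivatives on $p$ have $L^{3/2}$ norm $\lesssim N^2\Gamma$. Hence
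$$
\int q\cdot\Delta^2(\kappa p)\equiv\int(q\cdot p)\Delta^2\kappa
+4\int(q\cdot\p_jp)\,\p_j\Delta\kappa.
$$
In the last integral, we may replace $\p_j\Delta\kappa$ by
$p\cdot\p_j\Delta\phi$, with an error
$\lesssim N^2\|q\|_3\|\nabla p\|_6^2\lesssim\Gamma\gamma$. Moreover,
$$
\int(q\cdot p)\Delta^2\kappa\equiv0,\qquad
\int(q\cdot p)(\p_jp\cdot\p_j\Delta\phi)\equiv0.
$$
Indeed, after inserting (\ref{con}), the terms with $\rho$ vanish by the
Fourier support condition, and those with $|q|^2$ are
$\lesssim N^4\|q\|_3^2$. Recalling that $\omega_j=p\wedge\p_jp$, we
conclude that
$$
\Q(q,p)\equiv\int q\cdot\big(\Delta^2\phi+4\omega_j\p_j\Delta\phi\big)
=\int\varphi\cdot\big(\Delta^2u_N+4\p_j\Delta P_N(\omega_jq)\big).
$$
By (\ref{comm}), and since $P_Nq=u_N$,
$$
\|\p_j\Delta P_N(\omega_jq)-\omega_j\p_j\Delta u_N\|_{3/2}
\lesssim N^2\Gamma\|q\|_3\lesssim\Gamma\gamma.
$$
Finally, expanding $\D^2$ and using (\ref{low}), we find
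$$
\|\D^2u_N-\Delta^2u_N-4\omega_j\p_j\Delta u_N\|_{3/2}
\lesssim\Gamma\|\Delta u_N\|_3\lesssim\Gamma\gamma.
$$
This proves the second relation in (\ref{goal}), and with it the lemma.
\end{proof}

\end{document}
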